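\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\trunc}[2]{\|#2\|_{#1}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ct}{\mathbin{\raisebox{0.4ex}{$\centerdot$}}}
\newcommand{\prd}[1]{\prod\nolimits_{(#1)}}
\newcommand{\sm}[1]{\sum\nolimits_{(#1)}}
\newcommand{\defeq}{:\equiv}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pin}{\pi^{(n)}}
\newcommand{\ibar}{\bar{\imath}}
\newcommand{\defemph}[1]{\textbf{#1}}

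\title[The $n$-exactness of truncated fiber sequences]
  {A direct proof of the $n$-exactness of truncated fiber sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a direct proof, in homotopy type theory, of the theorem of
  Buchholtz and Rijke that the $(n-1)$-truncation of a fiber sequence is
  $n$-exact. The types that must be contractible are contracted by
  truncation induction and path induction, with one elimination into the
  universe of $(n-2)$-types. The argument needs neither the description of
  the identity types of a truncation nor any result about connected maps.
  The long exact sequence of homotopy $n$-groups follows as before.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In homotopy type theory \citep{hottbook}, homotopy groups are set
truncations of loop spaces. Their long exact sequence comes from the fact
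that set truncation turns a fiber sequence into an exact sequence of pointed
sets. If we truncate at level $n-1$ instead, we get the homotopy $n$-groups,
which are higher groups in the sense of \citet{BDR} and which record $n$
consecutive dimensions of a type at once. \citet[Thm.~5.5]{BR} found the
appropriate notion of exactness for these, and proved that for every fiber
sequence $F\to E\to B$ the sequence
\[
  \trunc{n-1}{F}\longrightarrow\trunc{n-1}{E}\longrightarrow\trunc{n-1}{B}
\]
is $n$-exact.

This note gives a simpler proof of their result, stated here as
Theorem~\ref{thm:main}. The difficulty is that we are handed a path
$q:|x|=|x_0|$ in $\trunc{n-1}{B}$, and path induction does not apply to it
because neither endpoint is free. The published proofs rely on a computation
of such path types, and then carry the resulting connectivity through a
diagram. We free the endpoint instead. What we have to construct, quantified
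over the fiber above $x$, is an $(n-2)$-type depending on $x$ and $q$. Since
the $(n-2)$-types form an $(n-1)$-type, this goal still makes sense when
$|x|$ is replaced by an arbitrary point of $\trunc{n-1}{B}$, and then path
induction solves it. This is Proposition~\ref{prop:induction}, whose proof
consists of three definitions. With it we verify the definition of
$n$-exactness directly, and the one equation to be checked holds by
reflexivity.

Our setting is the type theory of \citet{hottbook}, with its hierarchy of
univalent universes and its truncations. We refer to that text as the Book.

\subsection{Outline}
Section~\ref{sec:notation} recalls the definitions and lists the standard
facts we need. Section~\ref{sec:main} proves the theorem and derives the long
exact sequence. Section~\ref{sec:related} compares the argument with earlier
ones and records the ideas it borrows.

\section{Basic definitions and notation}\label{sec:notation}

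The notation $\ap_f$, $\fib_f$ and $p\ct q$ is that of the Book, and $\equiv$
is judgmental equality. We let $\UU_k$ denote the type of $k$-types in a
universe $\UU$. Three facts about $k$-types will be used.
\begin{enumerate}[label=(T\arabic*)]
\item A $k$-type is a $(k+1)$-type. Equivalently, its identity types are
  $k$-types (Book, Thm.~7.1.7).
\item A dependent product of $k$-types is a $k$-type (Book, Thm.~7.1.9).
\item The type $\UU_k$ is a $(k+1)$-type (Book, Thm.~7.1.11).
\end{enumerate}
The $k$-truncation $\trunc{k}{A}$ is a $k$-type with points $|a|_k$ for
$a:A$. It satisfies \defemph{truncation induction}: a section $f$ of a family
of $k$-types over $\trunc{k}{A}$, in any universe, may be defined by equations
$f(|a|_k)\defeq g(a)$ (Book, Thm.~7.3.2). That these equations are judgmental
is convenient but inessential; see Remark~\ref{rem:weak}.

Throughout, we fix $n\geq1$ and abbreviate $|a|_{n-1}$ to $|a|$ or $\eta(a)$.
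The next two definitions are those of \citet{BR}.

\begin{definition}
  A \defemph{short sequence} is a pair of pointed maps
  $F\xrightarrow{i}E\xrightarrow{p}B$ together with a pointed homotopy
  $H:\prd{y:F}p(i(y))=x_0$, where $x_0$ is the base point of $B$. It is a
  \defemph{fiber sequence} if the map $F\to\fib_p(x_0)$ given by
  $y\mapsto(i(y),H(y))$ is an equivalence.
\end{definition}

\begin{definition}
  A short sequence is \defemph{$n$-exact} if, for every $z:E$, the map
  \[
    \alpha_z:\fib_i(z)\to(p(z)=x_0),\qquad
    \alpha_z(y,r)\defeq\ap_p(r)^{-1}\ct H(y),
  \]
  is $(n-2)$-connected. This means that $\trunc{n-2}{\fib_{\alpha_z}(q)}$ is
  contractible for every $q:p(z)=x_0$.
\end{definition}

\begin{definition}
  The \defemph{$(n-1)$-truncation} of a short sequence is the short sequence
  $\trunc{n-1}{F}\xrightarrow{\ibar}\trunc{n-1}{E}
  \xrightarrow{\bar p}\trunc{n-1}{B}$ defined by
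  \[
    \ibar(|y|)\defeq|i(y)|,\qquad
    \bar p(|e|)\defeq|p(e)|,\qquad
    \bar H(|y|)\defeq\ap_\eta(H(y)).
  \]
  Its pointings are the images under $\eta$ of the given ones.
\end{definition}

The base points of $F$ and $E$ play no role in $n$-exactness. We may therefore
use the usual presentation of a fiber sequence by a type family.

\begin{lemma}\label{lem:family}
  The data $(E,p,F,i,H)$ of a fiber sequence over $B$ can be identified, for
  some family $Y:B\to\UU$, with
  \[
    E\equiv\sm{x:B}Y(x),\quad p\equiv\pr_1,\quad F\equiv Y(x_0),\quad
    i(y)\equiv(x_0,y),\quad H(y)\equiv\refl.
  \]
\end{lemma}

\begin{proof}
  Every map into $B$ is identified with the projection of a family $Y$
  (Book, Thm.~4.8.3). The data $(F,i,H)$ then amount to a type with an
  equivalence to $\fib_p(x_0)$, and by univalence any two such are equal. One
  of them is $Y(x_0)$ with $y\mapsto((x_0,y),\refl)$ (Book, Lem.~4.8.1).
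\end{proof}

\section{The \texorpdfstring{$n$}{n}-exact sequence of a fiber sequence}
\label{sec:main}

We begin with an induction principle for the kernel of $\bar p$.

\begin{proposition}\label{prop:induction}
  In the situation of Lemma~\ref{lem:family}, let $P(z,q)$ be an $(n-2)$-type
  for each $z:\trunc{n-1}{E}$ and $q:\bar p(z)=|x_0|$, and let
  \[
    d:\prd{y:Y(x_0)}P(|(x_0,y)|,\refl).
  \]
  Then there is a section $s:\prd{z}\prd{q}P(z,q)$ with
  $s(|(x_0,y)|,\refl)\equiv d(y)$.
\end{proposition}

\begin{proof}
  For each $w:\trunc{n-1}{B}$, the type $(w=|x_0|)\to\UU_{n-2}$ is an
  $(n-1)$-type by (T3) and (T2). So truncation induction on $w$ defines
  $(n-2)$-types $Q(w,q)$, for $q:w=|x_0|$, by
  \[
    Q(|x|,q)\defeq\prd{y:Y(x)}P(|(x,y)|,q).
  \]
  The right-hand side is well formed because $\bar p(|(x,y)|)\equiv|x|$, and
  it is an $(n-2)$-type by (T2). The endpoint $w$ of $q$ is now free, so path
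  induction defines $t(w,q):Q(w,q)$ by
  \[
    t(|x_0|,\refl)\defeq d.
  \]
  Finally, $\prd{q}P(z,q)$ is an $(n-1)$-type by (T2) and (T1), so truncation
  induction on $z$ defines $s$ by
  \[
    s(|(x,y)|,q)\defeq t(|x|,q)(y).
  \]
  The last two equations give $s(|(x_0,y)|,\refl)\equiv d(y)$.
\end{proof}

\begin{theorem}[Buchholtz--Rijke]\label{thm:main}
  For every fiber sequence $F\to E\to B$, the short sequence
  $\trunc{n-1}{F}\to\trunc{n-1}{E}\to\trunc{n-1}{B}$ is $n$-exact.
\end{theorem}

\begin{proof}
  Take the fiber sequence in the form of Lemma~\ref{lem:family}, and let
  $\alpha$ be the family of maps associated with its truncation. We must
  contract the $(n-2)$-types
  \[
    P(z,q)\defeq\trunc{n-2}{\fib_{\alpha_z}(q)}.
  \]
  We write elements of $\fib_{\alpha_z}(q)$ as triples $(v,r,a)$, where
  $v:\trunc{n-1}{F}$, $r:\ibar(v)=z$ and $a:\alpha_z(v,r)=q$.

  For $y:F$ we have $\ibar(|y|)\equiv|(x_0,y)|$ and
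  $\alpha_{\ibar(|y|)}(|y|,\refl)\equiv\refl^{-1}\ct\refl\equiv\refl$. Hence
  Proposition~\ref{prop:induction} applies to
  \[
    d(y)\defeq\bigl|(|y|,\refl,\refl)\bigr|_{n-2}
  \]
  and gives a center $s(z,q):P(z,q)$ for all $z$ and $q$.

  It remains to show $u=s(z,q)$ for all $z$, $q$ and $u:P(z,q)$. By (T1) and
  truncation induction we may take $u\equiv|(v,r,a)|_{n-2}$. Path induction
  on $a$ and then on $r$, whose endpoints $q$ and $z$ are free, leaves
  \begin{equation}\label{eq:goal}
    \bigl|(v,\refl,\refl)\bigr|_{n-2}
    =s\bigl(\ibar(v),\alpha_{\ibar(v)}(v,\refl)\bigr).
  \end{equation}
  This is an $(n-1)$-type by (T1), so we may take $v\equiv|y|$. Both sides are
  then judgmentally equal to $d(y)$.
\end{proof}

\begin{remark}\label{rem:weak}
  \citet{BR} specify truncations by a universal property only: restriction
  along $\eta$ is an equivalence on sections of families of $(n-1)$-types. The
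  same proof works in that setting, with its steps read as equivalences.

  There $\bar p$ comes with paths $\nu(e):\bar p(|e|)=|p(e)|$. The map
  $\gamma:\trunc{n-1}{F}\to\fib_{\bar p}(|x_0|)$ given by
  $\gamma(v)\defeq(\ibar(v),\alpha_{\ibar(v)}(v,\refl))$ is homotopic to
  $(\ibar,\bar H)$, so it satisfies
  $\gamma(|y|)=(|(x_0,y)|,\nu(x_0,y)\ct\refl)$. Put
  \[
    Q_0(x,q)\defeq\prd{y:Y(x)}P(|(x,y)|,\nu(x,y)\ct q)
    \qquad\text{for }q:|x|=|x_0|.
  \]
  Up to the path just noted, restriction along $\gamma\circ\eta$ is the
  composite
  \[
    \prd{z}\prd{q}P(z,q)\longrightarrow
    \prd{x}\prd{q}Q_0(x,q)\longrightarrow Q_0(x_0,\refl).
  \]
  The first map is an equivalence by the universal property of
  $\trunc{n-1}{E}$, since concatenation with $\nu(x,y)$ is an equivalence. For
  the second, (T3) and (T2) give an identification $Q_0=Q\circ\eta$ with $Q$ a
  family of $(n-2)$-types as before, so we may replace $Q_0$ by $Q\circ\eta$.
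  By the universal property of $\trunc{n-1}{B}$, the map then becomes the
  evaluation $\prd{w}\prd{q}Q(w,q)\to Q(|x_0|,\refl)$, which is an equivalence
  by path induction. Thus restriction along $\gamma\circ\eta$ is an
  equivalence, and hence so is restriction along $\gamma$. This yields a
  section $s$ satisfying \eqref{eq:goal} for all $v$, which is all that the
  proof of the theorem requires.
\end{remark}

The passage to the long exact sequence is the standard one.

\begin{corollary}\label{cor:les}
  A fiber sequence $F\to E\to B$ gives a sequence
  \[
    \cdots\to\trunc{n-1}{\Omega^{k+1}B}\to\trunc{n-1}{\Omega^kF}
    \to\trunc{n-1}{\Omega^kE}\to\trunc{n-1}{\Omega^kB}\to\cdots,
  \]
  ending at $\trunc{n-1}{B}$, in which any two consecutive maps form an
  $n$-exact short sequence.
\end{corollary}

\begin{proof}
  By Lemma~8.4.4 of the Book, there is a pointed map $\partial:\Omega B\to F$
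  such that $\Omega B\to F\to E$ and $\Omega E\to\Omega B\to F$ are fiber
  sequences. The map $\Omega E\to\Omega B$ there is $\Omega p$ precomposed
  with path inversion. As inversion is a pointed equivalence, we may use
  $\Omega p$ itself. Looping preserves fiber sequences, so we can apply
  $\Omega^k$ to these two sequences and to the given one, and then apply
  Theorem~\ref{thm:main}.
\end{proof}

The type $\trunc{n-1}{\Omega^kX}$ underlies the homotopy $n$-group
$\pin_k(X)$, naturally in $X$, and $\pin_k(\Omega B)$ is the $k$-symmetric
$n$-group underlying $\pin_{k+1}(B)$. The maps in Corollary~\ref{cor:les}
therefore underlie the homomorphisms $\pin_k(i)$, $\pin_k(p)$ and
$\pin_k(\partial)$, and we recover the long $n$-exact sequence of
\citet[Cor.~5.6]{BR}.

\section{Discussion and related work}\label{sec:related}

The case $n=1$ is Theorem~8.4.6 of the Book; see also \citet{AKL}. For general
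$n$, \citet[Prop.~5.4]{BR} first show that $n$-truncation preserves
$k$-cartesian squares for $k<n$, a more general statement that we neither use
nor reprove. Their route to the theorem needs:
\begin{enumerate}
\item the equivalence $\trunc{n-2}{x=x'}\simeq(|x|=|x'|)$
  (Book, Thm.~7.3.12);
\item the connectedness of truncation maps;
\item the connectedness of maps induced on total spaces;
\item composition and cancellation of connected maps
  \citep[Lem.~1.33]{RSS};
\item a comparison of the maps $\alpha_z$ with the gap map of a square.
\end{enumerate}
None of these enters the proof of Theorem~\ref{thm:main}. The facts
(T1)--(T3) that we do use are already needed to prove (1).

\citet[Thm.~3.1]{CR} extend the result on squares to a modality and its
separated types, again by way of the analogue of (1). Earlier,
\citet[Cor.~2.29]{CORS} had shown, for any reflective subuniverse $L$, that the
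comparison map on fibers is an $L$-equivalence, which for truncations is weaker
than the connectedness required here. The Coq-HoTT library \citep{HoTTlib} also
contains a form of the theorem, \texttt{isexact\_ptr}. To our knowledge it is
derived there by cancellation from general results on pairs of modalities.

The individual devices in our proof are known. Extending a family of
$(n-2)$-types to an $(n-1)$-truncation is the first step in the Book's proof of
(1), and it is isolated in \citet[Lem.~2.19]{CORS}. Taking a dependent product
as the family for a further induction is familiar from the wedge connectivity
lemma (Book, Lem.~8.6.2). Contracting truncated fibers by means of an induction
principle follows the pattern of Lemma~7.5.7 of the Book.

What we add is the choice of the family $Q$. The proof of (1) extends a family
of codes for paths, which must then be compared with the identity types by an
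encoding map, a decoding map and two round trips. Here the family that is
extended is the goal itself, so there is nothing to compare. Indeed, (1) now
comes out as a special case. Our proof never uses base points of $F$ and $E$,
so it applies to $(x=x_0)\to\mathbf{1}\xrightarrow{x}B$ for any $x:B$. It shows
that the canonical map $\trunc{n-1}{x=x_0}\to(|x|=|x_0|)$ is $(n-2)$-connected.
Since the codomain is an $(n-2)$-type, it is equivalent to
$\trunc{n-2}{x=x_0}$.

\end{document}
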